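\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\m}{\mathbf}
\newcommand{\rd}{/}
\newcommand{\ld}{\backslash}
\newcommand{\jn}{\mathbin{\vee}}
\newcommand{\mt}{\mathbin{\wedge}}

\title{A one-line obstruction to amalgamation\\ in residuated lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Jipsen and Santschi that
amalgamation fails for residuated lattices and for idempotent residuated
lattices. The algebras in our counterexample are built from small chains by
standard constructions, and one application of the distributivity of products
over joins excludes an amalgam. A second example answers their question about
integral residuated lattices in the negative.
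\end{abstract}

A \emph{residuated lattice} is a lattice equipped with a monoid operation,
with unit $1$, and two \emph{residuals} $\ld$ and $\rd$ satisfying
\[
xy\leq z \iff y\leq x\ld z \iff x\leq z\rd y.
\]
It is \emph{idempotent} if $x^2=x$ for all $x$, \emph{integral} if $1$ is its
greatest element, and \emph{distributive} if it is distributive as a lattice.
Every residuated lattice is an \emph{$\ell$-monoid}, by which we mean a lattice
with a monoid operation that distributes over binary joins on both sides. In
particular, the product is order-preserving. Conversely, a finite $\ell$-monoid
whose least element is absorbing is a residuated lattice, with
$x\ld y=\bigvee\{z : xz\leq y\}$ and $y\rd x=\bigvee\{z : zx\leq y\}$; see
\cite{GJKO07}.

A \emph{span} consists of two embeddings $\m A\to\m B$ and $\m A\to\m C$. An
\emph{amalgam} of the span consists of an algebra $\m D$ and embeddings
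$\m B\to\m D$ and $\m C\to\m D$ that agree on $\m A$. A class has the
\emph{amalgamation property} (AP) if all of its spans have amalgams in the
class.

Jipsen and Santschi \cite[Theorem~1]{JS25} solved an old problem by proving
that the AP fails for residuated lattices and for idempotent residuated
lattices; for earlier results on subvarieties, see \cite{FS24,GU24}. Their span
was found by computer search, its verification is left to the reader, and an
amalgam is excluded by four successive computations involving four elements
outside $\m A$. Here we use a different span. Its algebras have $4$, $5$, and
$11$ elements, against $3$, $5$, and $5$ in \cite{JS25}, but they satisfy the
axioms by construction, and the contradiction takes one line and one new
element from each side. The device of expanding a join inside a product of
three factors is taken from \cite{JS25}.

The idea is as follows. Let $1<a<\top$, and suppose that some $c\leq 1$
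satisfies $cac=c$ and $c\top c=\top$. Then the map $x\mapsto cxc$ is
contractive, preserves joins, fixes $\top$, and sends $a$ below $1$. So $\top$
cannot be the join of $a$ and an element $b$ with $1\leq b<\top$. We put such a
$b$ into $\m B$ and such a $c$ into $\m C$; see Figure~\ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6,
  dot/.style={circle,fill=black,minimum size=4pt,inner sep=0pt}]
\begin{scope}
  \draw (0,-3) -- (0,0);
  \node[dot,label=right:{$\bot$}] at (0,-3) {};
  \node[dot,label=right:{$1$}] at (0,-2) {};
  \node[dot,label=right:{$a$}] at (0,-1) {};
  \node[dot,label=right:{$\top$}] at (0,0) {};
  \node at (0,-4) {$\m A$};
\end{scope}
\begin{scope}[xshift=4.5cm]
  \draw (0,-3) -- (0,-2) -- (-1,-1) -- (0,0) -- (1,-1) -- (0,-2);
  \node[dot,label=right:{$\bot$}] at (0,-3) {};
  \node[dot,label=right:{$1$}] at (0,-2) {};
  \node[dot,label=left:{$a$}] at (-1,-1) {};
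  \node[dot,label=right:{$b$}] at (1,-1) {};
  \node[dot,label=right:{$\top$}] at (0,0) {};
  \node at (0,-4) {$\m B$};
\end{scope}
\begin{scope}[xshift=11cm]
  \draw (0,-3) -- (0,-2) -- (-2,0) -- (0,2) -- (0,3);
  \draw (0,-2) -- (2,0) -- (0,2);
  \draw (-1,-1) -- (1,1);
  \draw (1,-1) -- (-1,1);
  \foreach \x/\y in {-1/-1,1/-1,-1/1,1/1} \node[dot] at (\x,\y) {};
  \node[dot,label=right:{$\bot$}] at (0,-3) {};
  \node[dot,label=right:{$c=cac$}] at (0,-2) {};
  \node[dot,label=left:{$ca$}] at (-2,0) {};
  \node[dot,label=right:{$1$}] at (0,0) {};
  \node[dot,label=right:{$ac$}] at (2,0) {};
  \node[dot,label=right:{$a$}] at (0,2) {};
  \node[dot,label=right:{$\top=c\top c$}] at (0,3) {};
  \node at (0,-4) {$\m C$};
\end{scope}
\end{tikzpicture}
\caption{The span used for Theorem~\ref{thm}.}
\label{fig}
\end{figure}

\begin{theorem}\label{thm}
There is a span of finite distributive idempotent residuated lattices that has
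no amalgam among all residuated lattices. Hence the amalgamation property fails
both for residuated lattices and for idempotent residuated lattices.
\end{theorem}

\begin{proof}
Let $\m B$ be the Boolean lattice $1<a,b<\top$ with product $xy=x\jn y$,
extended by an absorbing least element $\bot$.

Let $\m L$ be the chain of signs ${-}<0<{+}$, where a product equals its first
nonzero factor, or $0$ if there is none. This product is associative and
order-preserving, so the chain $\m L$ is an idempotent $\ell$-monoid. So is
$\m L'$, the same chain with ``last'' in place of ``first''. Let $\m C$ be
$\m L\times\m L'$, extended by an absorbing greatest element $\top$ and then by
an absorbing least element $\bot$, and put
\[
c=(-,-),\qquad 1=(0,0),\qquad a=(+,+).
\]
Adjoining an absorbing greatest or least element preserves the $\ell$-monoid
laws, so $\m B$ and $\m C$ are distributive idempotent residuated lattices.

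Both algebras induce the same order and product on the chain
$A=\{\bot,1,a,\top\}$. In both, every $z\neq\bot$ satisfies
$\top z=z\top=\top$ and $az,za\nleq 1$ (in $\m L\times\m L'$, each of $az$ and
$za$ has a coordinate $+$). Thus, in both, for $x,y\in A$,
\[
x\ld y=y\rd x=
\begin{cases}
\top & \text{if } x=\bot,\\
y    & \text{if } 1\leq x\leq y,\\
\bot & \text{if } y<x,
\end{cases}
\]
where the middle case holds since $xy=yx=y$ and $x\geq 1$. So $A$ is the
universe of a common subalgebra $\m A$.

Suppose that this span has an amalgam $\m D$, and denote elements and their
images in $\m D$ by the same letters. Since $c\leq 1\leq b$,
\begin{equation}\label{eq}
\top=c\top c=c(a\jn b)c=cac\jn cbc\leq c\jn b=b. \tag{$\ast$}
\end{equation}
This contradicts $b<\top$.
\end{proof}

\begin{remark}
Only products and joins occur in \eqref{eq}, and the estimate
$cbc\leq 1b1=b$ does not require $1$ to be a unit of $\m D$. So the span has no
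amalgam even among join-semilattices with an associative product that
distributes over joins. This recovers the failure of the AP in the smaller
signatures noted in \cite{JS25}. Moreover, the span is distributive, unlike the
one in \cite[Theorem~1]{JS25}. The AP therefore fails in every variety of
residuated lattices that contains the distributive idempotent ones.
\end{remark}

The next theorem is independent of Theorem~\ref{thm} and answers
\cite[Problem~1]{JS25}. Its proof adapts the familiar argument that
complemented elements of a bounded integral residuated lattice are central. The
span comes from a congruence of $\m A$ that does not extend to $\m C$; for the
general connection between amalgamation and congruence extension, see
\cite{Kea89}.

\begin{theorem}\label{thm2}
There is a span of finite distributive integral residuated lattices that has no
amalgam among all residuated lattices. Hence the amalgamation property fails
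for integral residuated lattices.
\end{theorem}

\begin{proof}
Let $\m A$ be the chain $\bot<a<1$ and let $\m B$ be the lattice
$A\times\{\bot,1\}$, both with product $xy=x\mt y$. Identify $\bot$, $a$, $1$
with $(\bot,\bot)$, $(a,1)$, $(1,1)$. Then $b=(1,\bot)$ and $e=(\bot,1)$
satisfy $a\jn b=1$ and $eb=\bot$.

Let $\m C$ be the chain $\bot<d<c<a<1$ with the order-preserving product
\[
\begin{array}{c|ccccc}
\cdot & \bot & d    & c    & a    & 1\\ \hline
\bot  & \bot & \bot & \bot & \bot & \bot\\
d     & \bot & \bot & \bot & d    & d\\
c     & \bot & \bot & \bot & d    & c\\
a     & \bot & d    & c    & a    & a\\
1     & \bot & d    & c    & a    & 1
\end{array}
\]
For associativity it suffices to consider three factors from $\{a,c,d\}$, not
all equal to $a$. If at least two lie in $\{c,d\}$, both bracketings give
$\bot$. If exactly one does, both give that factor when it comes last, and $d$
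otherwise. So $\m C$ is an integral residuated lattice.

In both $\m B$ and $\m C$ we have $a\ld\bot=\bot\rd a=\bot$. All other
residuals of elements of $A$ are given by $1\ld y=y\rd 1=y$ and by
$x\ld y=y\rd x=1$ for $x\leq y$. Hence $\m A$ is a common subalgebra. In an
amalgam, since $c,e\leq 1$, we would have
\[
ec=ec(a\jn b)=eca\jn ecb\leq ca\jn eb=d\jn\bot=d.
\]
As $d\rd c=c$ in $\m C$, this gives $e\leq c$. But then
$e=e^2\leq c^2=\bot$, which is false in $\m B$.
\end{proof}

Theorem~\ref{thm2} supplies the one missing entry in \cite[Table~2]{JS25}. Our
arguments do not address \cite[Problem~2]{JS25}, which asks whether one can
decide if a given span of finite residuated lattices has an amalgam.

\end{document}
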